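# Dirac Points of Honeycomb Lattice Potentials without Eigenvalue Continuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Fefferman and Weinstein on Dirac points of $-\Delta+\varepsilon V$, where $V$ is a honeycomb lattice potential and $\varepsilon$ is of arbitrary size. Earlier proofs follow one eigenvalue through its crossings with others, either directly or by Rellich's theorem on analytic eigenbases. We show that this step is unnecessary. Long gaps in the spectrum of the Laplacian make the problem finite-dimensional on any bounded interval of $\varepsilon$. On that interval the exceptional $\varepsilon$ lie among the zeros of one explicit analytic function.

## 1. Introduction and Outline

This article concerns the Schrödinger operator
$$H^{(\varepsilon)}=-\Delta+\varepsilon V(x),\qquad x\in\mathbb R^2,\quad \varepsilon\in\mathbb R .$$
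Here $V$ is a *honeycomb lattice potential*: it is real, periodic with respect to the triangular lattice, even, and invariant under rotation by $2\pi/3$. The Brillouin zone is a regular hexagon. At a vertex $K$ of this hexagon two dispersion surfaces may meet in a cone,
$$\mu_\pm(k)-\mu(K)\approx\pm|\lambda_\sharp|\,|k-K|,\qquad \lambda_\sharp\neq0 .$$
Such a *Dirac point* is responsible for the massless behavior of electrons in graphene. Suppose that a certain Fourier coefficient of $V$ is non-zero. The main theorem of Fefferman and Weinstein [4, Theorem 5.1] then gives Dirac points for all $\varepsilon$ outside a closed countable set.

For small $\varepsilon$ this is a matter of first-order perturbation theory; see also Grushin [5]. For large $\varepsilon$ the relevant eigenvalue may collide with others. Two ways of following it through the collisions have been used:

1. *Direct continuation* [4, §§7–8]. This combines renormalized determinants, Weierstrass preparation and a construction of analytic families of null vectors. A refinement in [3, Appendix D] makes the exceptional set discrete.
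2. *Analytic perturbation theory*, as in Berkolaiko and Comech [1] and, for general lattices, Drouot and Lyman [2]. This is the simplest previous route that we know. The collisions are handled inside Rellich's theorem [8, Theorem VII.3.9], which supplies eigenvalues and eigenfunctions analytic on the whole $\varepsilon$-axis. Recent work on related models [6, 7] also follows analytic branches.

Our aim is a proof of the full theorem in which no eigenvalue is followed and no collision is analyzed. It rests on two observations.

1. *One finite group of eigenvalues suffices* (Proposition 3.1). At quasi-momentum $K$ the spectrum of $-\Delta$ has arbitrarily long gaps. Given $L$, there is therefore an $N$ such that the lowest $N$ eigenvalues stay apart from the rest for all $|\varepsilon|<L$.
2. *One number tests for a Dirac point* (Proposition 7.1). Differentiate the characteristic polynomial of this group twice in the quasi-momentum, and evaluate it at an eigenvalue which symmetry forces to be multiple. The result is non-zero exactly when the multiplicity is two *and* $\lambda_\sharp\ne0$.

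The sum of the squares of these numbers is a trace. It is thus analytic in $\varepsilon$, however the eigenvalues cross. It is positive for small $\varepsilon\neq0$, so its zeros are isolated, and the theorem follows. From perturbation theory we need only the min–max principle and the contour integral for a spectral projection.

The symmetry and small-$\varepsilon$ computations below are condensed forms of those in [1, 4, 5]. Summing a non-negative quantity over roots to obtain an analytic function is a device that appears within the continuation argument of [4, §8.2]. Long gaps between values of binary quadratic forms are classical (see [10]), and their use for finite-dimensional reduction is familiar from inertial manifolds (see [9]). What is new here, to our knowledge, is the second-derivative test and its combination with the gaps.

Section 2 fixes the setting and reduces an isolated group of eigenvalues to a matrix. Section 3 treats $H^{(0)}$, and section 4 derives the cone from a double eigenvalue. The main theorem is stated in section 5. It is proved for small $\varepsilon$ in section 6 and in general in section 7.

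### 1.1. Notation

1. $\tau=e^{2\pi i/3}$, and $R$ is the clockwise rotation by $2\pi/3$. Note that $I+R+R^2=0$.
2. For $\xi\in\mathbb R^2$ we put $\hat\xi=\xi_1+i\xi_2$. Thus $\widehat{R\xi}=\bar\tau\,\hat\xi$.
3. $\Omega$ is a period cell, $|\Omega|$ is its area, and $\langle f,g\rangle=\int_\Omega\bar f g$.
4. $\tilde f(x)=\overline{f(-x)}$.

## 2. Honeycomb Potentials and their Floquet–Bloch Theory

### 2.1. The lattice and the potential

The period lattice $\Lambda$ and its dual $\Lambda^*$ have the bases
$$v_{1,2}=a\Big(\tfrac{\sqrt3}{2},\pm\tfrac12\Big),\qquad k_{1,2}=\tfrac{4\pi}{a\sqrt3}\Big(\tfrac12,\pm\tfrac{\sqrt3}{2}\Big),\qquad a>0 .$$
The vertices of the Brillouin zone are $\pm R^j(k_1-k_2)/3$, $j=0,1,2$. Throughout, $K$ denotes any one of them. Direct computation gives
$$\{R^jK-R^lK:\ 0\le j,l\le2,\ j\ne l\}=\{\pm k_1,\ \pm k_2,\ \pm(k_1+k_2)\}.\tag{2.1}$$
In particular, $R$ permutes $K+\Lambda^*$ in orbits of length three.

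**Definition 2.1.** A *honeycomb lattice potential* is a smooth, real, $\Lambda$-periodic function which satisfies $V(-x)=V(x)=V(Rx)$ for a suitable choice of origin. We always use such an origin.

Put
$$V_{m_1,m_2}=|\Omega|^{-1}\int_\Omega e^{-i(m_1k_1+m_2k_2)\cdot x}\,V(x)\,dx .$$
The six vectors in (2.1) are the images of $k_1+k_2$ under $\pm R^j$. So $V$ has the same Fourier coefficient, $V_{1,1}$, at all six, and this coefficient is real.

### 2.2. Dispersion surfaces and symmetry

Let $L^2_k$ be the space of $f\in L^2_{\rm loc}$ with $f(x+v)=e^{ik\cdot v}f(x)$ for $v\in\Lambda$. Let $H^2_k$ be the corresponding Sobolev space. Conjugation by $e^{i\kappa\cdot x}$ turns $H^{(\varepsilon)}$ on $L^2_{K+\kappa}$ into
$$H(\varepsilon,\kappa)=-\Delta+\varepsilon V-2i\kappa\cdot\nabla+|\kappa|^2\quad\text{on }L^2_K .$$
This operator is self-adjoint with domain $H^2_K$ and has compact resolvent. Its eigenvalues $\mu_1(\varepsilon,\kappa)\le\mu_2(\varepsilon,\kappa)\le\cdots$ are the heights of the dispersion surfaces over $k=K+\kappa$. We write $\mu_n(\varepsilon)=\mu_n(\varepsilon,0)$. By the min–max principle each $\mu_n$ is continuous in $(\varepsilon,\kappa)$, and
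$$|\mu_n(\varepsilon)-\mu_n(0)|\le|\varepsilon|\,\|V\|_\infty .\tag{2.2}$$

The rotation $\mathcal Rf(x)=f(R^{-1}x)$ is unitary on $L^2_K$, has order three, and commutes with $H^{(\varepsilon)}$. Hence $L^2_K$ is the orthogonal sum of three invariant *sectors*
$$L^2_{K,\sigma}=\{f\in L^2_K:\ \mathcal Rf=\sigma f\},\qquad\sigma=1,\tau,\bar\tau .$$
In terms of the Fourier series $f=\sum_{\xi\in K+\Lambda^*}c(\xi)e^{i\xi\cdot x}$,
$$f\in L^2_{K,\sigma}\iff c(R\xi)=\bar\sigma\,c(\xi)\ \text{ for all }\xi .\tag{2.3}$$
An eigenvalue of $H^{(\varepsilon)}$ on $L^2_{K,\sigma}$ will be called a *$\sigma$-eigenvalue*. Unless a sector is named, multiplicity is counted in all of $L^2_K$.

The map $f\mapsto\tilde f$ conjugates each $c(\xi)$. It commutes with $H^{(\varepsilon)}$ and exchanges the sectors $\tau$ and $\bar\tau$. Consequently:

**(S)** *Every $\tau$-eigenvalue has multiplicity at least two. The multiplicity equals two if and only if the eigenvalue is simple on $L^2_{K,\tau}$, is simple on $L^2_{K,\bar\tau}$, and is not a $1$-eigenvalue.*

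For $\Phi\in H^2_K\cap L^2_{K,\tau}$ with coefficients $c(\xi)$, define
$$\lambda_\sharp(\Phi)=\big\langle\tilde\Phi,-i(\partial_1+i\partial_2)\Phi\big\rangle=|\Omega|\sum_{\xi\in K+\Lambda^*}c(\xi)^2\,\hat\xi .\tag{2.4}$$
By (2.3) the summand is constant on $R$-orbits. So (2.4) equals $3|\Omega|$ times the sum over orbit representatives, which is the constant $\lambda_\sharp$ of [4, Theorem 4.1].

**Definition 2.2.** A *Dirac eigenvalue* of $H^{(\varepsilon)}$ at $K$ is a $\tau$-eigenvalue of multiplicity two whose eigenfunction $\Phi\in L^2_{K,\tau}$ has $\lambda_\sharp(\Phi)\ne0$.

### 2.3. Reduction to a matrix

A finite set $J$ of consecutive indices is *isolated at $\varepsilon_0$* if $\mu_n(\varepsilon_0)\ne\mu_{n'}(\varepsilon_0)$ whenever $n\in J$ and $n'\notin J$. Eigenvalues within the group may coincide. We abbreviate $p=(\varepsilon,\kappa)$ and $p_0=(\varepsilon_0,0)$.

**Lemma 2.3.** *Let $J$ be isolated at $\varepsilon_0$. Choose an orthonormal basis $\{\Phi_j\}$ of the corresponding spectral subspace of $H^{(\varepsilon_0)}$, with each $\Phi_j$ in one of the sectors. Near $p_0$ it extends to a real-analytic orthonormal family $\Phi_j(p)\in H^2_K$. This family and the real-analytic Hermitian matrix*
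$$M(p)=\big(\langle\Phi_j(p),H(p)\Phi_l(p)\rangle\big)_{j,l}$$
*have the following properties.*

(a) *The $\Phi_j(p)$ span the spectral subspace of $H(p)$ for the eigenvalues $\mu_n(p)$, $n\in J$. These are therefore the eigenvalues of $M(p)$.*

(b) *$\Phi_j(\varepsilon,0)$ lies in the same sector as $\Phi_j$. Thus $M(\varepsilon,0)$ is block diagonal, with one block $M_\sigma(\varepsilon)$ for each sector.*

(c) *If $\mu_n(\varepsilon_0)=\mu$ for all $n\in J$, then*
$$M_{jl}(p)=\mu\,\delta_{jl}+\big\langle\Phi_j,\big((\varepsilon-\varepsilon_0)V-2i\kappa\cdot\nabla\big)\Phi_l\big\rangle+O(|p-p_0|^2).$$

*Proof.* Take a circle $\Gamma$ with the $\mu_n(\varepsilon_0)$, $n\in J$, inside it and all other eigenvalues outside. By continuity, $\Gamma$ separates the $\mu_n(p)$ in the same way for $p$ near $p_0$. The projection onto the subspace in (a) is then
$$P(p)=\frac1{2\pi i}\oint_\Gamma(z-H(p))^{-1}dz .$$
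The operator $H(p):H^2_K\to L^2_K$ is a polynomial in $p$. By the Neumann series, $P(p):L^2_K\to H^2_K$ is real-analytic near $p_0$.

The vectors $P(p)\Phi_j$ remain independent near $p_0$. Applying the Gram–Schmidt process to them gives real-analytic $\Phi_j(p)$ satisfying (a). Part (b) holds because $P(\varepsilon,0)$ commutes with $\mathcal R$, and Gram–Schmidt does not mix orthogonal sectors.

For (c), differentiate $M_{jl}(p)-\mu\delta_{jl}=\langle\Phi_j(p),(H(p)-\mu)\Phi_l(p)\rangle$ at $p_0$. The terms in which the derivative falls on a basis vector vanish, since $H(p_0)-\mu$ is self-adjoint and annihilates $\Phi_j$ and $\Phi_l$. ∎

## 3. The spectrum of $H^{(0)}$ in $L^2_K$: degeneracy and long gaps

The eigenvalues of $H^{(0)}=-\Delta$ on $L^2_K$ are the numbers $|\xi|^2$, $\xi\in K+\Lambda^*$.

**Proposition 3.1.**

1. *We have $|K|^2=\mu_1(0)=\mu_2(0)=\mu_3(0)<\mu_4(0)$. The lowest eigenspace has the orthonormal basis*
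$$\Psi_\sigma=\frac1{\sqrt{3|\Omega|}}\sum_{j=0}^2\bar\sigma^{\,j}e^{iR^jK\cdot x}\in L^2_{K,\sigma},\qquad\sigma=1,\tau,\bar\tau .$$
2. *The gaps $\mu_{N+1}(0)-\mu_N(0)$, $N\geq1$, are unbounded.*

*Proof.* By (2.1) and $R^2K=-K-RK$, every $\xi\in K+\Lambda^*$ has the form $rK+sRK$, with integers satisfying $r+s\equiv1\pmod 3$. Then
$$|\xi|^2=|K|^2\,(r^2-rs+s^2).$$
The positive integer $r^2-rs+s^2$ equals $1$ only at $\pm(1,0),\pm(0,1),\pm(1,1)$. The congruence leaves $\xi=K,RK,R^2K$. Together with (2.3), this proves part 1.

Let $\ell\equiv2\pmod3$ be a prime dividing $r^2-rs+s^2$, and hence $r^3+s^3$. Cubing is injective modulo $\ell$, since $3\nmid\ell-1$. So $s\equiv-r$ and $3r^2\equiv0\pmod\ell$. Thus $\ell$ divides both $r$ and $s$, and $\ell^2$ divides $r^2-rs+s^2$.

There are infinitely many primes $\ell\equiv2\pmod 3$, because $3\cdot n!-1$ has such a prime factor, necessarily larger than $n$. Take distinct ones $\ell_1,\dots,\ell_g$. The Chinese remainder theorem gives $b\ge1$ with $b+j\equiv\ell_j\pmod{\ell_j^2}$ for $j=1,\dots,g$. None of $b+1,\dots,b+g$ is then of the form $r^2-rs+s^2$. Since $g$ is arbitrary, part 2 follows. ∎

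## 4. Double eigenvalues and conical singularities

**Theorem 4.1.** *Fix $\varepsilon$. Let $\mu=\mu_n(\varepsilon)=\mu_{n+1}(\varepsilon)$ be a $\tau$-eigenvalue of multiplicity two, with normalized eigenfunction $\Phi\in L^2_{K,\tau}$. Put $\lambda=\lambda_\sharp(\Phi)$, $\mu_-(\kappa)=\mu_n(\varepsilon,\kappa)$ and $\mu_+(\kappa)=\mu_{n+1}(\varepsilon,\kappa)$. Then*
$$(\mu-\mu_+(\kappa))(\mu-\mu_-(\kappa))=-|\lambda|^2|\kappa|^2+O(|\kappa|^3).\tag{4.1}$$
*If $\lambda\ne0$, there are Lipschitz functions $E_\pm$ near $0$, with $E_\pm(0)=0$, such that*
$$\mu_\pm(\kappa)-\mu=\pm|\lambda|\,|\kappa|\,(1+E_\pm(\kappa)).\tag{4.2}$$

*Proof.* Apply Lemma 2.3(c) with the basis $\Phi,\tilde\Phi$, whose Fourier coefficients are $c(\xi)$ and $\overline{c(\xi)}$. The operator $-2i\kappa\cdot\nabla$ multiplies the coefficient at $\xi$ by
$$2\kappa\cdot\xi=\overline{\hat\kappa}\,\hat\xi+\hat\kappa\,\overline{\hat\xi}.$$
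Both of its diagonal matrix elements equal $2|\Omega|\sum|c(\xi)|^2\,\kappa\cdot\xi$. This is zero, because $|c|$ is constant on $R$-orbits and each orbit sums to zero. Also $\sum c(\xi)^2\,\overline{\hat\xi}=0$, because the substitution $\xi\mapsto R\xi$ multiplies the summand by $\bar\tau$. Hence $\langle\tilde\Phi,-2i\kappa\cdot\nabla\Phi\rangle=\lambda\overline{\hat\kappa}$, and
$$M(\varepsilon,\kappa)-\mu I=\begin{pmatrix}0&\bar\lambda\,\hat\kappa\\ \lambda\,\overline{\hat\kappa}&0\end{pmatrix}+O(|\kappa|^2).$$
Taking determinants gives (4.1).

Let $\alpha(\kappa)$ be half the trace of $M-\mu I$. By the quadratic formula,
$$\mu_\pm(\kappa)-\mu=\alpha(\kappa)\pm\sqrt{|\lambda|^2|\kappa|^2+\beta(\kappa)},$$
where $\alpha=O(|\kappa|^2)$ and $\beta=O(|\kappa|^3)$ are real-analytic. For $\lambda\ne0$ this is (4.2) with
$$E_\pm(\kappa)=\pm\frac{\alpha(\kappa)}{|\lambda||\kappa|}+\sqrt{1+\frac{\beta(\kappa)}{|\lambda|^2|\kappa|^2}}-1 .$$
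By Taylor's theorem, $\alpha/|\kappa|$ and $\beta/|\kappa|^2$ are $O(|\kappa|)$ and have bounded gradients on a punctured disc about $0$. Extended by zero, they are Lipschitz on the disc. The same then holds for $E_\pm$ near $0$. ∎

## 5. Main Theorem: Dirac points for all but a discrete set of $\varepsilon$

**Theorem 5.1** (Fefferman and Weinstein [4]). *Let $V$ be a honeycomb lattice potential with $V_{1,1}\ne0$. There is a set $\mathcal C\subset\mathbb R$ without accumulation points, hence closed and countable, such that the following hold at every vertex $K$.*

1. *For $\varepsilon\notin\mathcal C$, the operator $H^{(\varepsilon)}$ has a simple $L^2_{K,\tau}$-eigenvalue $\mu^\varepsilon$, with normalized eigenfunction $\Phi^\varepsilon$. It is also a simple $L^2_{K,\bar\tau}$-eigenvalue, with eigenfunction $\overline{\Phi^\varepsilon(-x)}$. It is not an $L^2_{K,1}$-eigenvalue.*
2. *For $\varepsilon\notin\mathcal C$, the number $\lambda^\varepsilon_\sharp=\lambda_\sharp(\Phi^\varepsilon)$ is non-zero. On some disc $|k-K|<\delta_\varepsilon$ there are Floquet–Bloch eigenpairs $(\Phi^\varepsilon_\pm(\cdot\,;k),\mu^\varepsilon_\pm(k))$ and Lipschitz functions $E^\varepsilon_\pm$ with*
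$$\mu^\varepsilon_\pm(k)-\mu^\varepsilon=\pm|\lambda^\varepsilon_\sharp|\,|k-K|\,\big(1+E^\varepsilon_\pm(k)\big),\qquad|E^\varepsilon_\pm(k)|\le C_\varepsilon|k-K| .$$
3. *There is an $\varepsilon^0>0$ such that $\mathcal C$ contains no $\varepsilon$ with $0<|\varepsilon|<\varepsilon^0$. For such $\varepsilon$ the cone joins the first and second dispersion surfaces if $\varepsilon V_{1,1}>0$, and the second and third if $\varepsilon V_{1,1}<0$.*

### 5.1. Outline of the proof

Let $\mathcal C_K$ be the set of $\varepsilon$ for which $H^{(\varepsilon)}$ has no Dirac eigenvalue at $K$. Let $\mathcal C$ be the union of the six sets $\mathcal C_K$. Parts 1 and 2 then follow from (S) and Theorem 4.1. Since there are finitely many vertices, we may fix $K$. It remains to prove part 3 (section 6) and to show that $\mathcal C_K$ has no accumulation point (section 7).

## 6. Proof of Theorem 5.1 for small $\varepsilon$

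Apply Lemma 2.3 at $\varepsilon_0=0$, with $J=\{1,2,3\}$ and the basis $\Psi_\sigma$ of Proposition 3.1. Each block $M_\sigma(\varepsilon)$ is a single number $\nu_\sigma(\varepsilon)$. It is an eigenvalue of $H^{(\varepsilon)}$, with eigenfunction $\Psi_\sigma(\varepsilon,0)\in L^2_{K,\sigma}$. For small $\varepsilon$ these are the three lowest eigenvalues, and they lie strictly below $\mu_4(\varepsilon)$.

By (2.1),
$$\langle\Psi_\sigma,V\Psi_\sigma\rangle=V_{0,0}+\tfrac13\sum_{j\ne l}\sigma^{j-l}\,V_{1,1}=V_{0,0}+(\sigma+\bar\sigma)V_{1,1}.$$
Lemma 2.3(c) therefore gives
$$\nu_1(\varepsilon)-\nu_\tau(\varepsilon)=3\varepsilon V_{1,1}+O(\varepsilon^2).\tag{6.1}$$
For small $\varepsilon\ne0$ this is non-zero. By (S), the eigenvalue $\nu_\tau(\varepsilon)$ then equals $\nu_{\bar\tau}(\varepsilon)$ and has multiplicity exactly two. Moreover, (2.4) is continuous in the $H^2_K$ norm, so
$$\lambda_\sharp(\Psi_\tau(\varepsilon,0))\to\lambda_\sharp(\Psi_\tau)=\hat K\ne0\qquad(\varepsilon\to0).$$

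Thus $\nu_\tau(\varepsilon)$ is a Dirac eigenvalue for all small $\varepsilon\neq0$. By (6.1) it equals $\mu_1(\varepsilon)=\mu_2(\varepsilon)$ if $\varepsilon V_{1,1}>0$, and $\mu_2(\varepsilon)=\mu_3(\varepsilon)$ if $\varepsilon V_{1,1}<0$. This proves part 3.

## 7. Proof of Theorem 5.1 for large $\varepsilon$

### 7.1. An analytic function which detects Dirac eigenvalues

**Proposition 7.1.** *Suppose that $J=\{1,\dots,N\}$ is isolated at every point of an open interval $U$. Then there is a real-analytic function $F:U\to[0,\infty)$ such that $F(\varepsilon)>0$ if and only if one of $\mu_1(\varepsilon),\dots,\mu_N(\varepsilon)$ is a Dirac eigenvalue.*

*Proof.* Take $\kappa=(t,0)$ and define
$$\chi_\varepsilon(z,t)=\prod_{n=1}^N\big(z-\mu_n(\varepsilon,(t,0))\big),\qquad Q_\varepsilon(z)=\tfrac12\,\partial_t^2\chi_\varepsilon(z,0),\qquad F(\varepsilon)=\sum_\mu Q_\varepsilon(\mu)^2 .$$
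The sum runs over the $\tau$-eigenvalues $\mu\le\mu_N(\varepsilon)$, each repeated according to its multiplicity in $L^2_{K,\tau}$.

Near any $\varepsilon_0\in U$, and for small $t$, Lemma 2.3(a) gives
$$\chi_\varepsilon(z,t)=\det\big(zI-M(\varepsilon,(t,0))\big).$$
So $Q_\varepsilon$ is a well-defined real polynomial in $z$, and its coefficients are real-analytic in $\varepsilon$. By Lemma 2.3(b),
$$F(\varepsilon)=\operatorname{tr}\big[\,Q_\varepsilon(M_\tau(\varepsilon))^2\,\big]$$
near $\varepsilon_0$. Hence $F$ is real-analytic on $U$.

Now fix $\varepsilon\in U$ and a $\tau$-eigenvalue $\mu\le\mu_N(\varepsilon)$. It suffices to show that
$$Q_\varepsilon(\mu)\ne0\iff\mu\text{ is a Dirac eigenvalue}.\tag{7.1}$$
Let $m$ be the multiplicity of $\mu$ in $L^2_K$. By (S), $m\ge2$. Since $J$ is isolated, exactly $m$ factors of $\chi_\varepsilon(\mu,t)$ vanish at $t=0$. Each of them is $O(|t|)$, by Lemma 2.3(c) applied to those $m$ indices.

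- If $m\ge3$, then $\chi_\varepsilon(\mu,t)=O(|t|^3)$, and so $Q_\varepsilon(\mu)=0$.
- If $m=2$, then (4.1) gives
$$Q_\varepsilon(\mu)=-|\lambda_\sharp(\Phi)|^2\prod_{n\le N,\ \mu_n(\varepsilon)\ne\mu}\big(\mu-\mu_n(\varepsilon)\big),$$
where $\Phi\in L^2_{K,\tau}$ is the normalized eigenfunction. This is non-zero exactly when $\lambda_\sharp(\Phi)\ne0$.

This proves (7.1). ∎

### 7.2. Conclusion of the proof

Let $L>0$. By Proposition 3.1 we can choose $N$ with
$$\mu_{N+1}(0)-\mu_N(0)>2L\|V\|_\infty ,$$
and necessarily $N\ge3$. By (2.2), the set $\{1,\dots,N\}$ is isolated at every $\varepsilon\in(-L,L)$.

Let $F$ be the function of Proposition 7.1 on this interval. It vanishes on $\mathcal C_K\cap(-L,L)$. By section 6 it is positive for small $\varepsilon\ne0$. Since $F$ is real-analytic, its zeros have no accumulation point in $(-L,L)$. As $L$ is arbitrary, $\mathcal C_K$ has no accumulation point in $\mathbb R$. Theorem 5.1 is proved. ∎

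**Remark 7.2.** The smoothness of $V$ played no role; the proof applies to bounded measurable $V$, as does that of [1]. Rellich's theorem gives the further information that $\mu^\varepsilon$ can be chosen along a single analytic curve. That statement is not part of Theorem 5.1, and we neither use nor prove it.
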